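\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\XX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bm}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\hd}{\mathbin\nabla}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
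\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\lead}{lead}

\title[Decomposition numbers of core blocks]{Decomposition numbers of core blocks of Ariki-Koike algebras in quantum characteristic at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 13F60, 17B37}
\keywords{Core blocks, adjustment matrices, KLR algebras, $p$-canonical bases, imaginary modules}

\begin{document}

\begin{abstract}
We determine the graded decomposition numbers of all core blocks of Ariki-Koike algebras of quantum characteristic $e\le 6$, for every level, multicharge and weight, and over every field. When the cyclotomic parameters are equal, we do this for $e\le 8$. Each row of the adjustment matrix lists the composition multiplicities of a Weyl module for $\GL_2$. In particular, for $e\le6$ the adjustment matrix in characteristic $p$ is trivial if the level is less than $2p$ or the weight is less than $2p^2$, and both bounds are sharp. These results follow from a complete description, for all primes $p$, of the dual $p$-canonical bases of types $A_5$ and $D_4$ and of the Grassmannians $\mathrm{Gr}(3,9)$ and $\mathrm{Gr}(4,8)$.
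\end{abstract}

\maketitle

\section{Introduction}

The central problem in the representation theory of Ariki-Koike algebras is to find the composition factors of the Specht modules. In characteristic zero the answer is given by canonical bases \cite{Ariki,BKb}. In characteristic $p$ this answer has to be multiplied by an adjustment matrix, and adjustment matrices are unknown in general.

Fayers \cite{Fayers} singled out the core blocks, in which every component of every multipartition is an $e$-core. In level two their decomposition numbers do not depend on the field \cite{BS,Lyle}, and blocks of small weight were treated by Lyle and Ruff \cite{LR}. Li, Qi and Tan \cite{LQT} classified core blocks up to Scopes equivalence, counted their simple modules, and, under conditions on the multicharge, compared their decomposition numbers in characteristic zero with those of level one. Chuang and Tan \cite{CT} have since studied Scopes equivalence for general blocks.

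In positive characteristic much less is known. By \cite{LQT}, a core block is Scopes equivalent to a cyclotomic KLR algebra of finite type $A_{e-1}$. McNamara \cite{McN}, extending \cite{KKKO}, showed that cluster monomials are characters of simple KLR modules over every field. For $e\le5$ these exhaust the simple modules, so the adjustment matrices are trivial. This breaks down at $e=6$. Leclerc \cite{Lec} found an imaginary simple module in type $A_5$, and Williamson \cite{Wil} used the singularity of Kashiwara and Saito \cite{KS} to produce a non-trivial adjustment matrix in that type for $p=2$.

In this paper we solve the case $e=6$ completely. A Kleshchev multipartition $\bm$ in a core block determines a generic module $M$ over a preprojective algebra. Put $n=\frac12\dim\Ext^1(M,M)$. Our first main result (Theorem \ref{T:basis}) expresses the character of the corresponding simple module, over any field, as a cluster monomial times the character of the simple $\GL_2$-module of highest weight $(n,0)$, evaluated at two explicit elements. It holds for all simply-laced Dynkin diagrams whose preprojective algebra is not wild, and for the two tame Grassmannians.

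Our second main result (Theorem \ref{T:decomp}) is that row $\bm$ of the graded adjustment matrix is the decomposition of the $n$-th symmetric power of the natural $\GL_2$-module. Since the decomposition numbers in characteristic zero are known, this determines them in every characteristic. We deduce a sharp statement in the spirit of James's conjecture (Corollary \ref{C:James}). We make no claim about non-core blocks, or about arbitrary core blocks with $e\ge7$, where the preprojective algebra is wild.

The key step is to prove that the convolution powers of each basic imaginary module generate a copy of the representation theory of $\GL_2$, in every characteristic. Several earlier ideas are used. The tubular structure in type $A_5$ is due to Geiss, Leclerc and Schr\"oer \cite{GS,GLS05}. Chebyshev polynomials appear in dual canonical bases in \cite{Lec,Lampe}. Symmetric group actions on powers of an imaginary module were exploited in affine type by Kleshchev and Muth \cite{KM}. We extend a functor from tilting modules by a device from the theory of abelian envelopes \cite{Cou}, and then apply a Tannakian result of Bezrukavnikov \cite{Bez}.

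The paper is organised as follows. Section \ref{S:prelim} collects background. In Section \ref{S:imag} we construct the basic imaginary modules, and in Section \ref{S:powers} we analyse their powers. Section \ref{S:main} contains the main results.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation and conventions}
Throughout, $\FF$ is a field of characteristic $p\ge0$. KLR algebras are split over their prime fields, so we may assume that $\FF$ is algebraically closed and uncountable.

Let $E$ be the natural module of $\GL_2$ over $\FF$, and let $L(n)$ be the simple module of highest weight $(n,0)$. We write the character of $L(n)$ as a polynomial $\chi^p_n(z,d)$ in $z=\ch E$ and $d=\ch\det$. It is a combination of the $z^{n-2j}d^j$ in which $z^n$ has coefficient $1$. Define $c^p_{n,j}$ by
\begin{equation}\label{E:c}
\chi^0_n=\sum_{0\le j\le n/2}c^p_{n,j}\,d^j\chi^p_{n-2j}.
\end{equation}
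Thus $c^p_{n,j}=[S^nE:L(n-2j)\otimes\det^j]$. These numbers are determined by Steinberg's tensor product theorem. They equal $0$ or $1$, because the weight spaces of $S^nE$ are one-dimensional. For $p>0$ we have $c^p_{n,j}=\delta_{j0}$ if $n<p$, and $c^p_{p,1}=1$.

\subsection{KLR algebras}\label{SS:KLR}
Fix a simply-laced Dynkin diagram, and let $R(\beta)$ denote its KLR algebras over $\FF$ \cite{KL}. Modules are graded and finite-dimensional, $v$ is the grading shift, and maps have degree zero unless they are called homogeneous. The character $\ch M=\sum_\nu\dim_v(e(\nu)M)\,\nu$ is a combination of words in the vertices. Its value at $v=1$ is the {\em class} $[M]$. The classes of the simple modules, taken up to shift, are linearly independent. For the convolution product we have $[M\circ N]=[M][N]$, where words are multiplied by the commutative shuffle product.

The self-dual simple modules $L^p(b)$ are indexed by the crystal $B(\infty)$ \cite{LV}. The label can be read from the class as follows. Fix a sequence $i_1,i_2,\dotsc$ in which every vertex occurs infinitely often. For a non-zero combination $f$ of words, let $\lead(f)$ be the lexicographically largest $(a_1,a_2,\dotsc)$ such that $i_1^{a_1}i_2^{a_2}\dotsm$ occurs in $f$. Then $\lead(fg)=\lead(f)+\lead(g)$, and $\lead([L^p(b)])$ is the string parameter of $b$, which determines $b$.

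Reduction modulo $p$ gives
$$\ch L^0(b)=\sum_{b'}a^p_{bb'}(v)\ch L^p(b').$$
The {\em adjustment numbers} $a^p_{bb'}(v)$ lie in $\ZZ_{\ge0}[v,v^{-1}]$ and are invariant under $v\mapsto v^{-1}$.

\begin{lem}\label{L:self}
If $L$ is simple, then every exact sequence $0\to L\to N\to L\to0$ of degree zero splits.
\end{lem}

\begin{proof}
We use induction on the weight $\beta$ of $L$. Let $i$ be the first letter of a word of $L$, and let $a$ be maximal such that a word of $L$ begins with $i^a$. The restriction of $L$ to $R(a\alpha_i)\otimes R(\beta-a\alpha_i)$ is a simple module $L_1\boxtimes L_2$, and $L$ occurs exactly once in $L_1\circ L_2$ \cite[\S3.2]{KL}. The algebra $R(a\alpha_i)$ is a matrix algebra over a polynomial ring with generators of positive degree, so the lemma holds for $L_1$. It holds for $L_2$ by induction. Hence the restricted sequence splits. Frobenius reciprocity gives a map $L_1\circ L_2\to N$ whose image surjects onto the quotient $L$ and has length one. This image is a complement to the submodule $L$.
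\end{proof}

\subsection{Core blocks}\label{SS:core}
Consider an Ariki-Koike algebra of level $\ell$ and quantum characteristic $e$, taken to be degenerate if $e=p$. Its blocks are the cyclotomic KLR algebras $R^\Lambda(\beta)$ of type $A^{(1)}_{e-1}$ \cite{BKa}. The weight of $R^\Lambda(\beta)$ is $(\Lambda,\beta)-\frac12(\beta,\beta)$. Its simple modules are indexed by Kleshchev multipartitions, and its graded decomposition numbers satisfy
\begin{equation}\label{E:factor}
d^p_{\bl\bnu}(v)=\sum_{\bm}d^0_{\bl\bm}(v)\,a^p_{\bm\bnu}(v),
\end{equation}
where $d^0_{\bl\bm}(v)$ is a coefficient of the canonical basis of a Fock space \cite[\S5]{BKb}.

By \cite[Propositions 4.22 and 5.1, Lemma 5.3]{LQT}, every core block is Scopes equivalent to a block in which some residue does not occur. Scopes equivalences are composites of divided power induction and restriction functors. Their effect on characters and on labels is independent of $\FF$, so they preserve adjustment numbers. They also preserve the level and the weight.

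We may therefore assume that the residue $0$ is missing. The block is then a cyclotomic quotient $R^\Lambda(\beta)$ of type $A_{e-1}$, with $\Lambda$ of level at most $\ell$. In this way each Kleshchev multipartition $\bm$ in a core block receives a label $b_{\bm}\in B(\infty)$. Conversely, every non-zero $R^\Lambda(\beta)$ of type $A_{e-1}$ is a core block, since a rim $e$-hook contains all residues.

\subsection{R-matrices}
For a module $M$, let $M_u=\FF[u]\otimes M$, where each polynomial generator $y_k$ acts as $y_k+u$. A simple module $S$ is {\em real} if $S\circ S$ is simple. Two simple modules {\em commute} if their product is simple. We need the following facts from \cite{KKKO15} and \cite[\S\S2--4]{KKKO}, which hold over any field.

\begin{itemize}
\item[(R1)] There are homogeneous maps $\psi_{M,N}\colon M_u\circ N_{u'}\to N_{u'}\circ M_u$, natural in $M$ and $N$ and compatible with convolution in each variable. Let $M$ and $N$ be simple. Dividing $\psi_{M,N}$ by the largest possible power of $u-u'$ and setting $u=u'=0$ gives a non-zero map $r_{M,N}\colon M\circ N\to N\circ M$. We denote its degree by $\rho(M,N)$.
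\item[(R2)] A simple module $M$ is real if and only if $r_{M,M}$ is a scalar.
\item[(R3)] Let $S$ be real and $L$ simple. Then $S\circ L$ and $L\circ S$ have simple heads $S\hd L$ and $L\hd S$, and each of these determines $L$. We have $\rho(S,S\hd L)=\rho(S,L)$, and $\rho(S,N)<\rho(S,L)$ for every composition factor $N$ of the radical of $S\circ L$. The mirror statements hold for $L\circ S$ and $\rho(-,S)$.
\item[(R4)] In the situation of (R3), $\rho(S,L)+\rho(L,S)\ge0$. Equality holds if and only if $S$ and $L$ commute, and also if and only if $S\hd L\cong L\hd S$ up to shift. If $S$ commutes with $L_1,\dotsc,L_k$, then it commutes with every composition factor of $L_1\circ\dotsb\circ L_k$.
\item[(R5)] Let $X\subseteq M_1\circ M_2$ and $Y\subseteq M_2\circ M_3$ be submodules with $X\circ M_3\subseteq M_1\circ Y$. Then some submodule $K\subseteq M_2$ satisfies $X\subseteq M_1\circ K$ and $K\circ M_3\subseteq Y$. The mirror statement also holds.
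\item[(R6)] The dual of $M\circ N$ is isomorphic to a shift of $N^*\circ M^*$.
\end{itemize}

\begin{lem}\label{L:cancel}
Let $S$ be real, let $Y$ be a simple module commuting with $S$, and suppose that $[Y]=[S]f$ for a linear combination $f$ of classes of simple modules. Then $f$ is the class of a simple module.
\end{lem}

\begin{proof}
Among the simple modules occurring in $f$, choose $L_0$ with $\rho(S,L_0)$ maximal. By (R3), $S\hd L_0$ occurs in $S\circ L$ for no other $L$ occurring in $f$. So it equals $Y$ up to shift. Hence $\rho(S,L)\le\rho(S,Y)$ for all $L$ occurring in $f$. Similarly $\rho(L,S)\le\rho(Y,S)$. By (R4), all these $L$ commute with $S$. The modules $S\circ L$ are then simple and pairwise distinct, so only one $L$ occurs, and its coefficient is $1$.
\end{proof}

\subsection{Preprojective algebras}\label{SS:prep}
Let $\Pi$ be the preprojective algebra of our Dynkin diagram over $\CC$. Let $\cC$ be either $\operatorname{mod}\Pi$, or the category $\operatorname{Sub}Q_k$ of modules whose socle is supported at a fixed vertex $k$. Correspondingly, let $\cM$ be the category of all KLR modules, or of those all of whose words begin with $k$. Let $\cA$ be the complex span of the classes of modules in $\cM$. The category $\cC$ is Frobenius, and `projective' will refer to this exact structure.

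For $X\in\cC$, let $\varphi_X$ be the combination of words in which the coefficient of $\nu$ is the Euler characteristic of the variety of composition series of $X$ of type $\nu$, read from the socle. Then $\varphi_{X\oplus Y}=\varphi_X\varphi_Y$. By a {\em component} we mean an irreducible component of a variety of modules in $\cC$. A {\em generic} module of a component is one outside a suitable countable union of proper closed subsets. Components are labelled by elements $b\in B(\infty)$ \cite{KS}. We write $M_b$ for a generic module of $b$, and $\varphi_b=\varphi_{M_b}$. We use the following results.

\begin{itemize}
\item[(P1)] The $\varphi_b$ form a basis of $\cA$, the dual semicanonical basis \cite{GLS05,GLS11}. The same labels $b$ index the simple modules in $\cM$, and $\lead(\varphi_b)$ is the string parameter of $b$. The module $L^p(b)$ factors through $R^\Lambda(\beta)$ if and only if each simple $\Pi$-module $S_i$ occurs at most $(\Lambda,\alpha_i)$ times in the socle of $M_b$ \cite{KS,LV}.
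\item[(P2)] Each $M_b$ is a direct sum of generic modules of indecomposable components, with $\Ext^1=0$ between any two of the summands. Conversely, the closure of such a direct sum of components is a component \cite{CBS}.
\item[(P3)] Writing $\underline\dim$ for dimension vectors, we have
$$(\underline\dim X,\underline\dim Y)=\dim\Hom(X,Y)+\dim\Hom(Y,X)-\dim\Ext^1(X,Y),$$
and the orbit of $X$ has codimension $\frac12\dim\Ext^1(X,X)$ \cite{GLS05}.
\item[(P4)] If $\dim\Ext^1(X,Y)=1$, then $\varphi_X\varphi_Y=\varphi_{Z}+\varphi_{Z'}$, where $Z$ and $Z'$ are the non-split extensions in the two directions \cite{GLS07}.
\item[(P5)] The algebra $\cA$ is a polynomial ring and a cluster algebra. Its clusters come from the cluster-tilting objects of $\cC$ that are reachable by mutation, and its frozen variables come from the indecomposable projectives. The cluster variables, including the frozen ones, are pairwise non-associate primes \cite{GLS11,GLS13}.
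\end{itemize}

The next result is due to Kang, Kashiwara, Kim and Oh \cite{KKKO} for $p=0$, and to McNamara \cite{McN} in general. We include a short deduction of the second case from the first.

\begin{prop}\label{P:cluster}
Every cluster monomial in $\cA$ is the class of a real simple module over $\FF$.
\end{prop}

\begin{proof}
The initial cluster consists of the classes of commuting real determinantial modules, over any field \cite[\S4]{KKOP}. Suppose that the claim holds for a cluster, and consider a mutation $xx'=A+B$. Let $y$ be a monomial in the unchanged variables. By \cite{KKKO} and reduction modulo $p$, there is a module over $\FF$ of class $x'^my$. Let $Y$ be one of its composition factors. Then $x^m[Y]=\sum_jc_jA^jB^{m-j}y$ with integers $0\le c_j\le\binom mj$. By the Laurent phenomenon for the new cluster, $(A+B)^m$ divides this sum. Hence $c_j=\binom mj$ for all $j$, and $[Y]=x'^my$. Reality follows because squares of cluster monomials are cluster monomials.
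\end{proof}

\subsection{Tame categories}\label{SS:tame}

\begin{Def}
We call $\cC$ {\em tame} if its stable category is the cluster category either of a Dynkin quiver (possibly empty) or of a tubular weighted projective line $\XX$.
\end{Def}

The category $\operatorname{mod}\Pi$ is tame in types $A_m$ with $m\le5$ and $D_4$. It is tubular exactly for $A_5$ and $D_4$, with weights $(2,3,6)$ and $(3,3,3)$; see \cite{GLS05} and \cite[\S3]{BG}. In type $A_{e-1}$ the category $\operatorname{Sub}Q_k$ corresponds to $\mathrm{Gr}(k,e)$. It is tubular for $\mathrm{Gr}(4,8)$ and $\mathrm{Gr}(3,9)$, and of Dynkin type for all other Grassmannians with $e\le8$ \cite{GLS08,BBG,BFL}.

From now on $\cC$ is tame. All cluster-tilting objects are then reachable \cite[Theorem 8.8]{BKL}, so $\varphi_R$ is a cluster monomial for every rigid $R$. In the Dynkin case all indecomposables are rigid.

In the tubular case we need the following facts; see \cite{BKL,BG}. The non-projective indecomposables of $\cC$ correspond to the indecomposable coherent sheaves on $\XX$, the suspension is the Auslander-Reiten translation $\tau$, and
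$$\Ext^1_\Pi(X,Y)\cong\Ext^1_\XX(X,Y)\oplus\Ext^1_\XX(Y,X)^*.$$
Each indecomposable sheaf has a slope in $\mathbb Q\cup\{\infty\}$. An autoequivalence of the stable category takes any given slope to $\infty$, that is, to the sheaves of finite length. These form pairwise orthogonal tubes. Finitely many tubes are exceptional, and the others are homogeneous, with $\tau$ fixing their objects. Let $H$ have quasi-length $l$ in a homogeneous tube. Then $\dim\Ext^1_\Pi(H,H)=2l$. Moreover, a non-projective indecomposable $Y$ satisfies $\Ext^1_\Pi(H,Y)=0$ if and only if it has the same slope as $H$ and lies in another tube. Finally, the stable endomorphism algebra of a cluster-tilting object is tame \cite{GG}.

\section{Imaginary modules}\label{S:imag}

In this section and the next, $\cC$ is tubular.

\subsection{Imaginary components}
Call an indecomposable component {\em imaginary} if its generic module is not rigid. In type $A_5$ the following lemma is part of the classification of Geiss and Schr\"oer \cite{GS}.

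\begin{lem}\label{L:imag}
The generic modules of an imaginary component are quasi-simple objects of homogeneous tubes, all of the same slope. Two non-isomorphic ones have no extensions.
\end{lem}

\begin{proof}
By (P3), generic orbits have some codimension $l\ge1$. Only countably many indecomposables lie outside homogeneous tubes. So a generic module $H$ lies in a homogeneous tube, and it has quasi-length $l$.

Let $T$ be cluster-tilting. The functor $\Ext^1(T,-)$ preserves indecomposability and non-isomorphism for indecomposables outside $\operatorname{add}T$. It turns an open subset of the component into an algebraic family of indecomposable modules over a tame algebra. Such a family has at most one parameter, so $l=1$.

The slope of $H$ is determined by the set of rigid indecomposables $Y$ with $\Ext^1(H,Y)=0$. There are countably many rigid indecomposables, so this set is the same for all generic $H$. Non-isomorphic quasi-simple objects of homogeneous tubes lie in different tubes, which gives the last assertion.
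\end{proof}

\subsection{The simple module of an imaginary component}
Fix an imaginary component with generic module $H$, and put $z=\varphi_H$. By Lemma \ref{L:imag}, (P1) and (P2), the products of powers of $z$ with monomials in the frozen variables are distinct basis elements. Hence
\begin{equation}\label{E:trans}
\text{$z$ is transcendental over the field generated by the frozen variables.}
\end{equation}

\begin{prop}\label{P:V}
\hfill
\begin{enumerate}
\item There are distinct non-frozen cluster variables $x_k$ and frozen monomials $f_k,g_k$ $(k\in\ZZ)$ such that
\begin{equation}\label{E:rec}
zx_k=f_kx_{k+1}+g_kx_{k-1}.
\end{equation}
The monomial $d=f_kg_{k+1}$ does not depend on $k$.
\item There is a simple module $V$ over $\FF$ with $[V]=z$. If $R$ is rigid and $\Ext^1(R,H)=0$, then $V$ commutes with the simple module of class $\varphi_R$.
\item No other imaginary component has the same slope.
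\end{enumerate}
\end{prop}

\begin{proof}
We may assume that the slope is $\infty$, so that $H$ is an ordinary simple sheaf. Let $R$ be as in (2). Its non-projective summands lie in the exceptional tubes. In an exceptional tube of rank $t$, they extend to a rigid object with $t-1$ summands, whose composition factors omit one simple sheaf \cite{BMV}. Let $U'$ be the sum of these objects over all exceptional tubes, and let $U$ be the sum of $U'$ and all indecomposable projectives of $\cC$.

A line bundle maps onto exactly one simple sheaf in each tube, and these simple sheaves can be prescribed. Choose a line bundle $X_0$ with $\Hom_\XX(X_0,\tau U')=0$, and let $X_k=X_0(k\vec c)$, where $\vec c$ is the class of an ordinary point. By Serre duality, $U'\oplus X_k\oplus X_{k+1}$ is rigid. Its number of summands is the rank of $K_0(\XX)$, so $U\oplus X_k\oplus X_{k+1}$ is cluster-tilting. Put $x_k=\varphi_{X_k}$. By a {\em $U$-monomial} we mean a monomial in the variables attached to the summands of $U$.

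(1) The exact sequence of sheaves $0\to X_{k-1}\to X_k^{\oplus2}\to X_{k+1}\to0$ gives the exchange relation
\begin{equation}\label{E:exch}
x_{k-1}x_{k+1}=a_kx_k^2+b_k
\end{equation}
with $U$-monomials $a_k,b_k$. The space $\Ext^1_\Pi(H,X_k)$ is one-dimensional. As $\tau H\cong H$, the sequences $0\to X_k\to X_{k+1}\to H\to0$ give non-split triangles $X_k\to X_{k+1}\to H$ and $H\to X_{k-1}\to X_k$ in the stable category. So \eqref{E:rec} follows from (P4).

Computing $zx_kx_{k+1}$ in two ways gives
$$f_kx_{k+1}^2+g_k(a_kx_k^2+b_k)=f_{k+1}(a_{k+1}x_{k+1}^2+b_{k+1})+g_{k+1}x_k^2.$$
The variables in a cluster are algebraically independent, so
\begin{equation}\label{E:coef}
f_k=f_{k+1}a_{k+1},\qquad g_ka_k=g_{k+1},\qquad g_kb_k=f_{k+1}b_{k+1}.
\end{equation}
In particular $f_kg_{k+1}=f_ka_kg_k=f_{k-1}g_k$.

(2) Let $N_k$ be a real simple module of class $x_k$, as given by Proposition \ref{P:cluster}. By \eqref{E:exch},
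\begin{equation}\label{E:three}
x_1[N_0\circ N_3]=a_1a_2x_1^2x_2+a_2b_1x_2+b_2x_0.
\end{equation}
The three terms are cluster monomials, hence classes of simple modules. So for each composition factor $Y$ of $N_0\circ N_3$, the product $x_1[Y]$ is a sum of some of them. The prime $x_1$ divides the first term but neither of the other two. Thus the last two terms belong to the same $Y$.

Suppose that $N_0\circ N_3$ is simple. Then $N_0$ commutes with $N_1$ and $N_3$, and hence by (R4) with the composition factor of $N_1\circ N_3$ of class $a_2x_2^2$. This is false, since $x_0\cdot a_2x_2^2$ is a sum of two cluster monomials. Therefore $N_0\circ N_3$ has a composition factor $Y$ with $x_1[Y]=a_2b_1x_2+b_2x_0$. By (R4), $Y$ commutes with every simple module whose class is a $U$-monomial.

By \eqref{E:coef} we have $g_1a_2b_1=f_1b_2$. Comparing with \eqref{E:rec} gives
\begin{equation}\label{E:Y}
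b_2z=g_1[Y].
\end{equation}
Lemma \ref{L:cancel} shows that $z$ is the class of a simple module $V$. Since $\varphi_R$ is a $U$-monomial, $b_2\varphi_Rz=g_1\varphi_R[Y]$ is the class of a simple module. So a module of class $\varphi_Rz$ must be simple.

(3) The elements $b_2$ and $[Y]$ do not depend on $H$. If $z'$ comes from an imaginary component of the same slope, then \eqref{E:Y} gives $g_1'z=g_1z'$ for a frozen monomial $g_1'$. Both sides belong to the basis in (P1), so they come from the same component. Its generic module has a unique non-projective summand, and the two imaginary components coincide.
\end{proof}

For each imaginary component we fix one sequence as in (1), and hence one monomial $d$. These choices do not involve $\FF$. Write $d=\varphi_P$ with $P$ projective.

\section{Powers of imaginary modules}\label{S:powers}

We keep $z$, $d$ and $V$ as in Proposition \ref{P:V}. The aim of this section is the following.

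\begin{thm}\label{T:GL2}
For every $n\ge0$, the element $\chi^p_n(z,d)$ is the class of a simple composition factor of $V^{\circ n}$.
\end{thm}

\subsection{The square of $V$}

\begin{lem}\label{L:square}
The map $r_{V,V}$ has degree zero. There are a non-zero multiple $\sigma$ of $r_{V,V}$, a simple module $D$ of class $d$, a surjection $m\colon V\circ V\to D$ and an injection $s\colon D\to V\circ V$ such that
$$\sigma^2=1,\qquad 1-\sigma=sm.$$
\end{lem}

\begin{proof}
By \eqref{E:rec},
$$z^2x_0=f_0f_1x_2+2dx_0+g_0g_{-1}x_{-2}.$$
We argue as for \eqref{E:three}. The first and last terms belong to a single composition factor $W$ of $V\circ V$, which occurs once. There are at most two other composition factors, and each has class $d$.

We claim that $V$ is not real. Otherwise put $K_0=N_0$ and $K_{j+1}=V\hd K_j$. By \eqref{E:rec}, each $[K_j]$ is a frozen monomial times some $x_k$, and $K_j$ does not commute with $V$. By (R3) and (R4), the non-negative integers $\rho(V,K_j)+\rho(K_j,V)$ then decrease strictly for ever, which is absurd.

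By (R6), a shift of $V\circ V$ is self-dual. If its head were $W$, then so would be its socle, and it would be simple. Hence there are non-zero maps $m\colon V\circ V\to D$ and $s\colon D'\to V\circ V$, where $D$ and $D'$ are simple of class $d$. For any such $m$ and $s$, consider
$$(m\circ1)(1\circ s)\colon V\circ D'\to D\circ V,\qquad (1\circ m)(s\circ1)\colon D'\circ V\to V\circ D.$$
If the second map were zero, then $s(D')\circ V\subseteq V\circ\ker m$. By (R5) there would be $K\subseteq V$ with $s(D')\subseteq V\circ K$ and $K\circ V\subseteq\ker m$, which is impossible for both $K=0$ and $K=V$. Likewise the first map is non-zero. All four modules are simple, so both maps are isomorphisms. If $D'=v^jD$, it follows that $v^{2j}V\circ D\cong V\circ D$, so $j=0$. Also, the linear map $m\mapsto(m\circ1)(1\circ s)$ is injective, so $\dim\Hom(V\circ V,D)=1$.

Take for $s$ the dual of $m$. Then $D'=D$ says that $D$ occurs unshifted in the self-dual shift of $V\circ V$. The graded composition multiplicities of that module are invariant under $v\mapsto v^{-1}$. Since $W$ occurs once and $D$ at most twice, all its composition factors are unshifted. So every non-zero homogeneous endomorphism of $V\circ V$ has degree zero, and in particular $r=r_{V,V}$ does.

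Over $\FF(u,u')$ the module $V_u\circ V_{u'}$ is absolutely simple, as the polynomial generators have different eigenvalues on its two factors. The composite of the two renormalised maps $V_u\circ V_{u'}\to V_{u'}\circ V_u\to V_u\circ V_{u'}$ is therefore a non-zero polynomial in $u,u'$. It has degree zero, so $r^2$ is a non-zero scalar. Choose the multiple $\sigma$ of $r$ which satisfies $\sigma^2=1$ and acts as the identity on the composition factor $W$. By (R2), $1-\sigma\ne0$. Its image has all composition factors isomorphic to $D$, so it is semisimple by Lemma \ref{L:self}. As $\dim\Hom(V\circ V,D)=1$, the image is isomorphic to $D$, and $1-\sigma$ factors as required.
\end{proof}

\subsection{A symmetric tensor category}
Let $\cV_n$ be the category of subquotients of finite direct sums of copies of $V^{\circ n}$, and let $\cV^+=\bigoplus_{n\ge0}\cV_n$. This is an abelian monoidal category with exact product.

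Let $(u-u')^t$ be the largest power dividing $\psi_{V,V}$, and write $\sigma=\kappa\,r_{V,V}$. For $Y\in\cV_a$ and $Y'\in\cV_b$, the map $\psi_{Y,Y'}$ is divisible by $(u-u')^{abt}$. Indeed, this holds for powers of $V$ by (R1), and it passes to subquotients by naturality. Put
$$\sigma_{Y,Y'}=\kappa^{ab}\,(u-u')^{-abt}\,\psi_{Y,Y'}\big|_{u=u'=0}.$$
These maps have degree zero, are natural, and are compatible with convolution. The identity $\sigma_{Y',Y}\sigma_{Y,Y'}=1$ holds for $Y=Y'=V$, hence for powers of $V$, and hence in general. So $\cV^+$ is a symmetric monoidal category, and $\mathfrak S_n$ acts on $V^{\circ n}$.

\begin{lem}\label{L:anti}
The element $\mathsf a=\sum_{w\in\mathfrak S_3}\operatorname{sgn}(w)w$ acts as zero on $V^{\circ3}$.
\end{lem}

\begin{proof}
Let $e_i=1-(i,i+1)$. Then $\mathsf a=e_1e_2e_1-e_1=e_2e_1e_2-e_2$. On $V^{\circ3}$, the operator $e_1$ has the simple image $s(D)\circ V$, so $e_1e_2e_1$ is a multiple of $e_1$. The same applies to $e_2$. If $\mathsf a$ acted non-trivially, we would get $s(D)\circ V=V\circ s(D)$. By (R5) this forces $s(D)=0$ or $s(D)=V\circ V$, and neither holds.
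\end{proof}

The natural module $E$ of $\GL_2$ also has a surjection $m\colon E\otimes E\to\det$ and an injection $s\colon\det\to E\otimes E$ with $sm=1-(1,2)$. We recall two facts from characteristic-free invariant theory \cite{DP}. First, the homomorphisms between tensor products of copies of $E$ and $\det$ are spanned by composites of symmetries and of the maps $m$ and $s$, tensored with identities. Second, the kernel of $\FF\mathfrak S_n\to\End(E^{\otimes n})$ is generated by $\mathsf a$, and is zero for $n\le2$.

Each such composite also makes sense for $V$ and $D$. Precede it by $m$ on every factor $\det$ (or $D$) of its source, and follow it by $s$ on every such factor of its target. By naturality and $sm=1-(1,2)$, the result is the action of an element of $\ZZ\mathfrak S_n$, and we may use the same element in both categories. Since $m$ is surjective and $s$ is injective, Lemma \ref{L:anti} shows that every linear relation between composites for $\GL_2$ also holds in $\cV^+$. So $E\mapsto V$ and $\det\mapsto D$ define a symmetric monoidal functor on these tensor products. In particular $\sigma_{D,D}=1$.

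We may therefore invert $D$. Let $\cV$ have objects $Y\circ D^{-j}$ with $Y\in\cV^+$ and $j\ge0$, and morphisms
$$\Hom(Y\circ D^{-j},Y'\circ D^{-j'})=\varinjlim_k\Hom(Y\circ D^{\circ(k-j)},Y'\circ D^{\circ(k-j')}).$$
It is an abelian symmetric monoidal category with exact product. By Proposition \ref{P:V}(2) and (R4), the exact functor $-\circ D$ preserves simple objects of $\cV^+$. So $\cV^+\to\cV$ preserves lengths, morphism spaces in $\cV$ are finite-dimensional, and $\End(\mathbf1)=\FF$. Objects of $\cV$ have classes in $\cA[d^{-1}]$.

\begin{lem}\label{L:Theta}
There is an exact symmetric monoidal functor $\Theta\colon\Rep\GL_2\to\cV$ with $\Theta(E)=V$ and $\Theta(\det)=D$.
\end{lem}

\begin{proof}
The tilting modules for $\GL_2$ are the sums of summands of the modules $E^{\otimes a}\otimes\det^b$, with $a\ge0$ and $b\in\ZZ$. So the discussion above defines $\Theta$ on tilting modules. Their bounded homotopy category is monoidally equivalent to $D^b(\Rep\GL_2)$. Represent a module $M$ by a complex $T^\bullet$ of tilting modules.

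There is a non-zero tilting module $St$ such that $M\otimes St$ is tilting. If $p>0$ we take a sufficiently large Steinberg module, and if $p=0$ the trivial module. Then $T^\bullet\otimes St$ is homotopy equivalent to a complex concentrated in degree zero. Hence $H^i(\Theta T^\bullet)\circ\Theta(St)=0$ for $i\ne0$. The class of $\Theta(St)$ is non-zero by \eqref{E:trans}, so $H^i(\Theta T^\bullet)=0$ for $i\ne0$. Thus $\Theta(M)=H^0(\Theta T^\bullet)$ defines an exact functor. It is symmetric monoidal by the K\"unneth formula.
\end{proof}

\subsection{Proof of Theorem \ref{T:GL2}}
We use the following case of \cite[Proposition 1]{Bez}. Let $\cV$ be an abelian symmetric monoidal category over an uncountable algebraically closed field, with exact product, finite-dimensional morphism spaces and one-dimensional $\End(\mathbf1)$. Let $G$ be an affine algebraic group, and let $\Theta\colon\Rep G\to\cV$ be an exact symmetric monoidal functor. If every object of $\cV$ is a subquotient of some $\Theta(M)$, then there are a closed subgroup scheme $G'\subseteq G$ and a monoidal equivalence $\cV\simeq\Rep G'$ which identifies $\Theta$ with restriction.

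Lemma \ref{L:Theta} thus gives a subgroup scheme $G'\subseteq\GL_2$. We shall show that it contains $\SL_2$.

\medskip\noindent\textbf{Step 1. The group scheme $G'$ is connected.}
Let $\Gamma$ be its group of components. The classes of the simple $\Gamma$-modules span a subring of finite rank in the domain $\cA[d^{-1}]$. They are therefore algebraic over $\CC$, and so are constants. Hence each simple $\Gamma$-module is a grading shift of $\mathbf1$. There are only finitely many of them, so taking powers shows that the shift is trivial. If $\Gamma\ne1$, it follows that $p>0$ and that $\Gamma$ is a $p$-group. Then $\mathbf1$ has a non-split self-extension in $\cV$. This comes from a non-split self-extension of degree zero of some $D^{\circ j}$, contrary to Lemma \ref{L:self}.

\medskip\noindent\textbf{Step 2. The group scheme $G'$ contains $\SL_2$.}
Suppose not. Then the smooth connected group $G'_{\mathrm{red}}$ is solvable, so it fixes a line in $E$. For $p=0$ this contradicts the simplicity of $V$. For $p>0$ and $k$ large, the $k$-th power of the Frobenius morphism maps $G'$ into the image of $G'_{\mathrm{red}}$. So the Frobenius twist $E^{(k)}$, restricted to $G'$, has two one-dimensional composition factors. These are invertible objects of $\cV$, so their classes are units in $\cA[d^{-1}]$. By (P5), they are scalar multiples of Laurent monomials in the frozen variables. Their sum is $\chi^p_{p^k}(z,d)$, which is monic of degree $p^k$ in $z$. This contradicts \eqref{E:trans}.

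\medskip
The module $L(n)$ is simple for $\SL_2$, hence for $G'$. So $\Theta(L(n))$ is a simple object of class $\chi^p_n(z,d)$. This means that $d^j\chi^p_n(z,d)$ is the class of a simple module in $\cV^+$ for some $j$. By Lemma \ref{L:cancel}, $\chi^p_n(z,d)$ is itself the class of a simple module. Finally, $z^n$ is the sum of $\chi^p_n(z,d)$ and non-negative multiples of the classes $d^j\chi^p_{n-2j}(z,d)$ with $j\ge1$. So this simple module occurs in $V^{\circ n}$. \qed

\section{Simple modules and decomposition numbers of core blocks}\label{S:main}

Let $\cC$ be tame, and let $b$ be a component. By (P2), Lemma \ref{L:imag} and Proposition \ref{P:V}(3),
\begin{equation}\label{E:generic}
M_b=R\oplus H_1\oplus\dotsb\oplus H_n,\qquad n=n(b)=\tfrac12\dim\Ext^1(M_b,M_b),
\end{equation}
where $R$ is rigid, the $H_i$ are generic modules of a single imaginary component, and $\Ext^1(R,H_i)=0$. In the Dynkin case $n=0$. If $n>0$, let $z$ and $d=\varphi_P$ be attached to this imaginary component.

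\begin{Def}
For $0\le j\le n/2$, let $b[j]$ be the component with generic module $R\oplus P^{\oplus j}\oplus H_1\oplus\dotsb\oplus H_{n-2j}$. Thus $b[0]=b$ and $\varphi_{b[j]}=\varphi_Rd^jz^{n-2j}$.
\end{Def}

\begin{thm}\label{T:basis}
Let $\cC$ be tame and let $b$ be as in \eqref{E:generic}. In every characteristic $p\ge0$,
$$[L^p(b)]=\varphi_R\cdot\chi^p_n(z,d).$$
Furthermore, $a^p_{b,b[j]}(v)=c^p_{n,j}$ for $0\le j\le n/2$, and $a^p_{bb'}(v)=0$ for all other $b'$.
\end{thm}

\begin{proof}
Let $S$ be a real simple module of class $\varphi_R$. If $n>0$, then $S$ commutes with $V$ by Proposition \ref{P:V}(2), and hence with every composition factor of $V^{\circ n}$. So by Theorem \ref{T:GL2}, the element $f=\varphi_R\chi^p_n(z,d)$ is the class of a simple module. For $n=0$ this holds by Proposition \ref{P:cluster}.

To find its label, note that $f$ is $\varphi_b$ plus a combination of the $\varphi_{b[j]}$ with $j\ge1$. Since $D$ is a composition factor of $V\circ V$, we have $\lead(d)\le\lead(z^2)$. The inequality is strict, because $d$ and $z^2$ are distinct elements of the basis in (P1). Hence $\lead(f)=\lead(\varphi_b)$, and $f=[L^p(b)]$.

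Applying this in characteristics $0$ and $p$, we obtain from \eqref{E:c} that
$$[L^0(b)]=\sum_jc^p_{n,j}\,[L^p(b[j])].$$
This gives the adjustment numbers at $v=1$. They are $0$ or $1$, and each $a^p_{bb'}(v)$ has non-negative coefficients and is invariant under $v\mapsto v^{-1}$. So they are constants.
\end{proof}

\begin{thm}\label{T:decomp}
Let $B$ be a core block of an Ariki-Koike algebra of quantum characteristic $e$ and arbitrary level, over a field of characteristic $p$. Suppose that $e\le6$, or that $e\le8$ and all cyclotomic parameters are equal. Then for all Kleshchev multipartitions $\bm,\bnu$ lying in $B$,
$$a^p_{\bm\bnu}(v)=\begin{cases}c^p_{n(b_{\bm}),\,j},&\text{if }b_{\bnu}=b_{\bm}[j];\\0,&\text{if there is no such }j.\end{cases}$$
Consequently, for every multipartition $\bl$ lying in $B$,
$$d^p_{\bl\bnu}(v)=\sum_{(\bm,j)\,:\,b_{\bm}[j]=b_{\bnu}}c^p_{n(b_{\bm}),\,j}\;d^0_{\bl\bm}(v).$$
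In particular, no negative power of $v$ occurs in a graded decomposition number of $B$.
\end{thm}

\begin{proof}
By Subsection \ref{SS:core}, we may assume that $B=R^\Lambda(\beta)$ in type $A_{e-1}$, with $\beta\ne0$. If $e\le6$, take $\cC=\operatorname{mod}\Pi$. If all parameters are equal, then $\Lambda=\ell\Lambda_k$ for some $k$, every word of a $B$-module begins with $k$, and we take $\cC=\operatorname{Sub}Q_k$. In both cases $\cC$ is tame by Subsection \ref{SS:tame}. The result follows from Theorem \ref{T:basis} and \eqref{E:factor}, since $d^0_{\bl\bm}(v)\in\ZZ_{\ge0}[v]$.
\end{proof}

We now determine how large a block must be before the characteristic can matter.

\begin{cor}\label{C:James}
Let $p>0$, and let $B$ be a core block of level $\ell$ and weight $w$, with $e\le6$. If $\ell<2p$ or $w<2p^2$, then the graded decomposition numbers of $B$ are those of characteristic zero.

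Conversely, for $e=6$ and every $\ell\ge2p$, there is a core block of level $\ell$ and weight $2p^2$ whose adjustment matrix in characteristic $p$ is not the identity.
\end{cor}

\begin{proof}
We work in $\operatorname{mod}\Pi$ of type $A_5$. For a module $X$, let $I_X$ be its injective hull, and let $\Lambda_X$ be the dominant weight recording its socle. Thus $(\Lambda_X,\underline\dim Y)=\dim\Hom(Y,I_X)$.

Let $b$ label a simple module of $B=R^\Lambda(\beta)$, with $n=n(b)>0$. In the notation of \eqref{E:generic}, put $H=H_1$, $\eta=\underline\dim H$ and $\gamma=\underline\dim R$. Since $c^p_{n,j}=\delta_{j0}$ for $n<p$, the first assertion will follow once we show that $\ell\ge2n$ and $w\ge2n^2$.

The suspension fixes $H$, so there is an exact sequence
\begin{equation}\label{E:hull}
0\to H\to I_H\to H\to0.
\end{equation}
Every indecomposable injective module has dimension one at vertex $1$. Hence $\Lambda_H$ has level $2\eta_1$, which is at least $2$ because $H\ne0$. By (P1), the weight $\Lambda-\Lambda_R-n\Lambda_H$ is dominant. So $\ell\ge2n$, and
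\begin{align*}
w\ge{}&\big((\Lambda_R,\gamma)-\tfrac12(\gamma,\gamma)\big)+n\big((\Lambda_R,\eta)+(\Lambda_H,\gamma)-(\gamma,\eta)\big)\\
&+n^2\big((\Lambda_H,\eta)-\tfrac12(\eta,\eta)\big).
\end{align*}
The first two brackets are non-negative by (P3), since $\Hom(Y,X)\subseteq\Hom(Y,I_X)$. For the third, let $H'$ be a second generic module of the component of $H$, and apply $\Hom(H',-)$ to \eqref{E:hull}. As $\Ext^1(H',H)=0$, we get
$$(\Lambda_H,\eta)=2\dim\Hom(H',H)=(\eta,\eta).$$
Now $\eta$ is not a root, because in type $A$ only finitely many modules have a given root as dimension vector. So $(\eta,\eta)\ge4$ and $w\ge2n^2$.

For the converse, take Leclerc's imaginary component, which has dimension vector $\eta=(1,2,2,2,1)$ \cite{Lec,GS}. Here $(\eta,\eta)=4$ and $\Lambda_H$ has level $2$. Put $\Lambda=p\Lambda_H+(\ell-2p)\Lambda_0$ and $\beta=p\eta$. Then $R^\Lambda(\beta)$ is a core block for $e=6$, of level $\ell$ and weight $2p^2$. By (P1), it has a simple module labelled by the component $b$ with $M_b=H_1\oplus\dotsb\oplus H_p$. Theorem \ref{T:basis} gives $a^p_{b,b[1]}(v)=c^p_{p,1}=1$.
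\end{proof}

\begin{eg}
For $p=2$, the last block has $\beta=(2,4,4,4,2)$. The simple module of class $z^2-d$ in characteristic zero has two composition factors modulo $2$, of classes $z^2-2d$ and $d$. This recovers Williamson's example \cite{Wil}. For $p=3$ and $\ell=6$, we obtain a block of weight $18$ of an Ariki-Koike algebra of rank $24$. There the simple module of class $z^3-2dz$ has two composition factors modulo $3$, of classes $z^3-3dz$ and $dz$.
\end{eg}

\end{document}
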